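\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\bR{{\mathbb R}}
\newcommand\bT{{\mathbb T}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cC{{\mathcal C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\indicator}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\abs}[1]{\lvert{#1}\rvert}

\title[Optimal Regularity in Furstenberg's Theorem]{The Optimal Regularity in Furstenberg's Unique Ergodicity Theorem and the Application to Special Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37A20; Secondary: 37A25, 37E10, 11K60}
\keywords{Skew product, unique ergodicity, special flow, modulus of continuity, Osgood condition}

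\begin{document}

\begin{abstract}
By a theorem of Furstenberg, a skew product of the two-torus over an irrational rotation is uniquely ergodic if its cocycle is Lipschitz and has non-zero degree. For every rotation we determine exactly which moduli of continuity can replace the Lipschitz condition. For almost every rotation the answer is the Osgood condition, and for no rotation is H\"older continuity sufficient. The same criterion governs von Neumann's theorem on the weak mixing of special flows.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
One of the oldest ways to prove ergodicity without any hyperbolicity is to use the shearing of nearby orbits. Von Neumann \cite{vN} showed in 1932 that a special flow over an irrational rotation is weakly mixing if its roof is piecewise $\cC^{1}$ and the sum of its jumps is not zero. Furstenberg \cite{Fu} showed in 1961 that the map
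\[
(x,y)\mapsto (x+\alpha,\,y+\varphi(x))
\]
of the two-torus is uniquely ergodic if $\alpha$ is irrational and $\varphi$ is a Lipschitz circle map of non-zero degree. In both theorems a global quantity produces shear on average, and the regularity assumption prevents this shear from being confined to a small set.

The regularity cannot simply be dropped, and so one asks how much of it is needed. Earlier work on this question concerns functions of bounded variation. Gabriel, Lema\'nczyk and Liardet \cite{GLL} extended Furstenberg's theorem to absolutely continuous cocycles, and Iwanik, Lema\'nczyk and Mauduit \cite{ILM} treated piecewise absolutely continuous ones. In the other direction Iwanik, Lema\'nczyk and Rudolph \cite{ILR} constructed, over suitable rotations, a continuous cocycle of bounded variation and degree one which is a measurable coboundary. These results do not say which moduli of continuity suffice. Once the variation is infinite the Denjoy--Koksma inequality is lost, and the local oscillation of the Birkhoff sums can be far larger than the shear due to the degree. To our knowledge it was not known whether H\"older continuity is sufficient, nor whether any modulus weaker than Lipschitz is sufficient over any rotation.

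Here we answer the question for every rotation and every modulus of continuity $\omega$, by a single necessary and sufficient condition which applies to both theorems. For almost every rotation it reduces to $\int_{0}^{1}dt/\omega(t)=\infty$. Thus over a typical rotation both theorems hold with the modulus $t\log(1/t)$. On the other hand both fail over every rotation with the modulus $t\log^{2}(1/t)$, and hence in every H\"older class of exponent less than one.

\section{Moduli of Continuity}\label{sec:moduli}
Let $\bT=\bR/\bZ$, let $\mu$ be Lebesgue measure on $\bT$ and let $\norm{\cdot}$ be the distance to the nearest integer. By a \emph{modulus} we mean a concave increasing homeomorphism $\omega$ of $[0,\infty)$.\footnote{Only the behaviour near $0$ matters. A formula such as $t\log(1/t)$ is meant for small $t$.} For $s>0$ let
\[
\psi(s):=\omega^{-1}(1/s)\quad\text{and}\quad \eps(s):=s\,\psi(s).
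\]
So $\psi(N)$ is the scale on which a sum of $N$ functions with modulus $\omega$ varies by at most $1$. The function $\psi$ decreases to zero. By concavity $\omega(t)/t$ is non-increasing. Consequently $\eps$ is non-increasing and
\begin{equation}\label{eq:concave}
t\leq \eps(s)\,\omega(t)\quad\text{whenever } 0\le t\leq\psi(s).
\end{equation}
Note that $\eps$ is bounded away from zero if $\omega(t)=O(t)$ as $t\to0$, and that otherwise $\eps(s)\to0$ as $s\to\infty$.

A map $\varphi:\bT\to\bT$ is \emph{of class $\cC^{\omega}$} if $\norm{\varphi(x)-\varphi(y)}\leq C\omega(\norm{x-y})$ for some $C$ and all $x,y$. A function $f:\bT\to\bR$ is \emph{piecewise $\cC^{\omega}$} if there are a finite set $D\subset\bT$ and a constant $C$ such that $\abs{f(x+t)-f(x)}\leq C\omega(t)$ whenever the arc $[x,x+t]$ misses $D$. Such a function has one-sided limits, and its \emph{sum of jumps} is
\[
S(f):=\sum_{d\in D}\bigl(f(d+)-f(d-)\bigr).
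\]
We use the same notation when a continuous function is added to $f$. If $\varphi$ is of class $\cC^{\omega}$ then the restriction to $[0,1)$ of a lift of $\varphi$ defines a piecewise $\cC^{\omega}$ function $f$ with $S(f)=-\deg\varphi$.

\section{Skew Products and Special Flows}\label{sec:results}
Fix an irrational $\alpha$ and let $Tx:=x+\alpha$ on $\bT$. Let $q_{1}<q_{2}<\cdots$ be the denominators of the convergents of $\alpha$ and let $\delta_{n}:=\norm{q_{n}\alpha}$. For integers $N\geq q_{1}$ we define the non-increasing sequence
\[
r(N):=\min\{\psi(N),\delta_{n}\},\quad\text{where } q_{n}\leq N<q_{n+1}.
\]
For continuous $\varphi:\bT\to\bT$ let $T_{\varphi}(x,y):=(Tx,y+\varphi(x))$. A \emph{roof} is a bounded measurable function $f:\bT\to\bR$ with $\inf f>0$. The \emph{special flow} under $f$ is the unit speed vertical flow on $\{(x,s):0\leq s\leq f(x)\}$, with $(x,f(x))$ identified with $(Tx,0)$, equipped with normalised area.

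\begin{main}
Let $\alpha$ be irrational and let $\omega$ be a modulus. The following are equivalent.
\begin{enumerate}
\item[(a)] $\sum_{N}r(N)=\infty$.
\item[(b)] $T_{\varphi}$ is uniquely ergodic for every $\varphi$ of class $\cC^{\omega}$ and non-zero degree.
\item[(c)] The special flow is weakly mixing for every piecewise $\cC^{\omega}$ roof $f$ with $S(f)\neq0$.
\end{enumerate}
If \textup{(a)} holds then \textup{(b)} and \textup{(c)} remain true when an absolutely continuous function $\bT\to\bR$ is added to $\varphi$ or to $f$ (provided that the latter remains a roof). If \textup{(a)} fails then there is a $\varphi$ of class $\cC^{\omega}$ and degree one such that $T_{\varphi}$, with Lebesgue measure, is isomorphic to $T\times\mathrm{Id}$, and there is a piecewise $\cC^{\omega}$ roof with exactly one jump whose special flow is isomorphic to a linear flow on $\bT^{2}$.
\end{main}

\begin{corollary}\label{cor}
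\leavevmode
\begin{enumerate}
\item[(i)] If $\sup_{n}q_{n}^{1/n}<\infty$ then \textup{(b)} and \textup{(c)} hold if and only if $\int_{0}^{1}dt/\omega(t)=\infty$.
\item[(ii)] If $\int_{0}^{1}dt/\omega(t)<\infty$ then \textup{(b)} and \textup{(c)} fail for every irrational $\alpha$.
\item[(iii)] Statements \textup{(b)} and \textup{(c)} hold for every irrational $\alpha$ if and only if $\omega(t)=O(t)$ as $t\to0$.
\end{enumerate}
\end{corollary}

The theorem is proved in Section~\ref{sec:proof}. The arithmetic estimates which it needs, and the deduction of the corollary, are in Section~\ref{sec:basic}.

The assumption in (i) holds for all $\alpha$ of bounded type and for almost every $\alpha$ \cite{Kh}. For these rotations (b) covers, for example, the nowhere differentiable cocycle $x+\sum_{k\geq0}2^{-k}\cos(2\pi2^{k}x)$, which has modulus $t\log(1/t)$. Taking $\omega(t)=t$, the theorem contains the unique ergodicity and weak mixing results for absolutely continuous and piecewise absolutely continuous functions recalled in Section~\ref{sec:intro}. Taking $\omega(t)=t\log^{2}(1/t)$ in (ii) gives, over any rotation, a non-ergodic skew product of degree one which is H\"older of every exponent less than one. By (iii) the Lipschitz modulus is the only one which works for all rotations at once. We make no positive claim for the iterated skew products of higher-dimensional tori which are also considered in \cite{Fu}.

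The series in (a) comes from Diophantine approximation. Fuchs and Kim \cite[Theorem 1.2]{FK}, extending \cite{Kim}, proved for any positive non-increasing $\psi$ that it diverges if and only if, for almost every $x$, the inequality $\norm{N\alpha-x}<\psi(N)$ has infinitely many solutions $N\ge 1$. Therefore (b) and (c) are also equivalent to the following statement: \emph{for almost every $x$ we have $N\omega(\norm{N\alpha-x})<1$ for infinitely many $N$.} We do not use their theorem, but we adapt two estimates from its proof, as indicated below.

\section{Basic Properties of the Rotation}\label{sec:basic}
We use the following standard facts \cite{Kh}, valid for $n\geq1$:
\begin{equation}\label{eq:cf}
\frac{1}{2q_{n+1}}<\delta_{n}<\frac{1}{q_{n+1}},\qquad q_{n+2}\geq2q_{n},\qquad \norm{j\alpha}\geq\delta_{n}\ \text{ if } 0<\abs{j}<q_{n+1}.
\end{equation}

\begin{lemma}\label{lem:count}
Suppose that $n\geq2$ and $q_{n}\leq N<q_{n+1}$. Let $A\subset\bT$ be a union of at most $p$ arcs whose lengths sum to at most $b$. Then, for every $x$,
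\[
\#\{0\leq j<N: T^{j}x\in A\}\leq\min\left\{2q_{n+1}b+p,\ \ 4Nb+\frac{2Np}{q_{n}}\right\}.
\]
The same holds with $T^{-1}$ in place of $T$.
\end{lemma}
\begin{proof}
By \eqref{eq:cf} the $N$ points are $1/(2q_{n+1})$-separated, which gives the first bound. For the second, divide the times into at most $2N/q_{n}$ blocks of at most $q_{n}$ consecutive integers. The points of one block are $1/(2q_{n})$-separated, so at most $2q_{n}b+p$ of them lie in $A$.
\end{proof}

The next lemma follows the second moment argument in the divergence part of \cite{FK}. For us it is essential that the positions of the arcs are arbitrary.

\begin{lemma}\label{lem:cover}
Suppose that $\sum_{N}r(N)=\infty$ and $2^{k_{0}}\geq q_{2}$. For each $k\geq k_{0}$ let $I_{k}$ be any arc of length $r(2^{k})/2$ and let $E_{k}:=\bigcup_{0\leq j<2^{k}}T^{-j}I_{k}$. Then $\mu\bigl(\bigcup_{k\geq k_{0}}E_{k}\bigr)\geq 1/8$.
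\end{lemma}
\begin{proof}
Let $\rho_{k}:=r(2^{k})/2$. By \eqref{eq:cf} the arcs which form $E_{k}$ are disjoint, so $e_{k}:=\mu(E_{k})=2^{k}\rho_{k}$. By Cauchy condensation $\sum_{k}e_{k}=\infty$.

Let $k_{0}\leq l<k$ and $q_{n}\leq2^{k}<q_{n+1}$. The arc $T^{-j}I_{k}$ meets $E_{l}$ only if its left endpoint lies in a certain union of $2^{l}$ arcs, each of length $\rho_{l}+\rho_{k}\leq2\rho_{l}$. If $2^{l}<q_{n}$ we count these $j$ using the second bound of Lemma~\ref{lem:count}. If $2^{l}\geq q_{n}$ then $2\rho_{l}\leq\delta_{n}<1/q_{n+1}$ and we use the first bound. Multiplying by $\rho_{k}$ we obtain
\[
\mu(E_{l}\cap E_{k})\leq
\begin{cases}
e_{k}\,(8e_{l}+2^{l+1}/q_{n})&\text{if } 2^{l}<q_{n},\\
3\cdot2^{l-k}e_{k}&\text{if } 2^{l}\geq q_{n}.
\end{cases}
\]
Hence $\sum_{l<k}\mu(E_{l}\cap E_{k})\leq e_{k}(7+8\sum_{l<k}e_{l})$. Let $\chi:=\sum_{k=k_{0}}^{k_{1}}\indicator_{E_{k}}$ and $\sigma:=\int\chi\,d\mu$. Then $\int\chi^{2}d\mu\leq8\sigma^{2}+15\sigma$, and the Cauchy--Schwarz inequality gives $\mu\{\chi>0\}\geq\sigma^{2}/(8\sigma^{2}+15\sigma)$. This tends to $1/8$ as $k_{1}\to\infty$.
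\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}, assuming the Main Theorem]
We have
\[
\sum_{N\geq1}\psi(N)=\int_{0}^{\infty}\#\{N\geq1:N<1/\omega(t)\}\,dt,
\]
so this series converges if and only if $\int_{0}^{1}dt/\omega(t)<\infty$. Since $r\leq\psi$, this proves (ii) and one implication of (i).

There are at least $q_{n+2}/2$ integers $N\in[q_{n},q_{n+2})$, and each of them satisfies $r(N)\geq\min\{\psi(q_{n+2}),1/(2q_{n+2})\}$. Together they contribute at least $\frac12\min\{\eps(q_{n+2}),\frac12\}$ to the series. So (a) holds whenever $\sum_{n}\eps(q_{n})=\infty$. This is always the case if $\omega(t)=O(t)$. It is also the case if $\sum_{N}\psi(N)=\infty$ and $q_{n}\leq B^{n}$ for some integer $B\geq2$, because then $\sum_{n}\eps(q_{n})\geq\sum_{n}B^{n}\psi(B^{n})=\infty$ by condensation. This proves (i) and one implication of (iii).

Finally suppose that $\omega(t)\neq O(t)$, so that $\eps(s)\to0$. Choosing the partial quotients successively, we find $\alpha$ with $\eps(q_{n})\leq2^{-n}$ for all $n$. Then
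\[
\sum_{q_{n}\leq N<q_{n+1}}r(N)\leq\int_{0}^{q_{n+1}}\min\left\{\frac{2^{-n}}{s},\frac{1}{q_{n+1}}\right\}ds=2^{-n}(1+n\log2),
\]
and (a) fails.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}
We say that $f$ is a \emph{coboundary modulo one} if there is a measurable $U:\bT\to\bT$ such that
\begin{equation}\label{eq:cob}
U(Tx)=U(x)+f(x)\pmod 1\quad\text{for almost every } x.
\end{equation}
We first show that, when (a) holds, this is incompatible with $S(f)\neq0$. As in \cite{Fu} we compare the orbits of nearby points. However we cannot tell how far a given pair is sheared, and so we only use the total shear along a chain of points which goes once around the circle. This shows that at every scale there is an arc whose orbit is often outside any given set of continuity of $U$. No arithmetic assumption is needed for this step.

\begin{lemma}\label{lem:arc}
Let $f$ be the sum of a piecewise $\cC^{\omega}$ function and an absolutely continuous function on $\bT$. Suppose that $S(f)\neq0$ and that $U$ satisfies \eqref{eq:cob}. There exists $c>0$ with the following property. If $G\subset\bT$ is compact and $U|_{G}$ is continuous then, for every sufficiently large integer $M$, there is an arc $I$ of length $\psi(M)/2$ such that
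\[
\#\{0\leq j<M:T^{j}x\notin G\}\geq cM\quad\text{for almost every } x\in I.
\]
\end{lemma}
\begin{proof}
We begin by fixing the constants, none of which depends on $G$. Let $S:=S(f)$, let $D$ be the finite set associated to the piecewise $\cC^{\omega}$ summand and let $p:=\#D+1$. Choose $\eta\in(0,1/8)$ with $8\eta p\leq\abs{S}$ and an integer $R>16p/\abs{S}$. Removing the jumps of $f$ gives a continuous $F:\bR\to\bR$ such that $f-F$ is locally constant outside $D+\bZ$ and $F(x+1)=F(x)-S$. We can write\footnote{Approximate the derivative of the absolutely continuous summand in $L^{1}$ by a bounded function of mean zero. Its primitive is Lipschitz and can be included in $F_{1}$, since $t\leq\omega(t)/\omega(1)$ for $t\leq1$.} $F=F_{1}+F_{2}$, where
\[
\abs{F_{1}(y)-F_{1}(x)}\leq H\omega(\abs{y-x})\ \text{ for } \abs{y-x}\leq1,
\]
and $F_{2}$ is periodic and absolutely continuous with $\int_{\bT}\abs{F_{2}'}\,d\mu\leq\eta/4$. Let $Q:=\max\{2,4H\}$ and $c:=1/(4QR)$.

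Given $G$ and $M$, let
\[
\ell:=\lfloor M/(QR)\rfloor,\qquad N:=R\ell,\qquad t:=\psi(M).
\]
Then $N+\ell\leq M$ and $NH\omega(t)=NH/M\leq\eta/4$. We take $M$ so large that $\ell/2\geq cM$, that $t<1/4$, and that $\norm{U(x)-U(y)}\leq\eta/2$ whenever $x,y\in G$ and $\norm{x-y}\leq t$.

Let $\Omega$ be a $T$-invariant set of full measure which is disjoint from $D$ and on which \eqref{eq:cob} holds. Let $a(x,y)$ be the representative of $U(y)-U(x)$ in $(-\frac12,\frac12]$. For an arc $[x,y]$ of length at most $t$, lifted to $\bR$, and for $0\le j\leq N$, let
\[
\Delta_{j}(x,y):=\sum_{0\leq i<j}\bigl(F(y+i\alpha)-F(x+i\alpha)\bigr).
\]
Let $\nu_{j}$ be the measure with density $\sum_{0\leq i<j}\abs{F_{2}'}\circ T^{i}$. Then
\begin{equation}\label{eq:delta}
\abs{\Delta_{j}(x,y)}\leq\eta/4+\nu_{j}([x,y])\quad\text{and}\quad\nu_{j}(\bT)\leq j\eta/4.
\end{equation}
If $x,y\in\Omega$ and $[x,y]$ misses $D_{j}:=\bigcup_{0\leq i<j}T^{-i}D$ then, by \eqref{eq:cob},
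\begin{equation}\label{eq:transport}
a(T^{j}x,T^{j}y)-a(x,y)-\Delta_{j}(x,y)\in\bZ.
\end{equation}

Let $P$ consist of $D_{\ell}$ together with at most $\ell$ points which cut $\bT$ into arcs of $\nu_{\ell}$-measure at most $\eta/4$. So $\#P\leq p\ell$. We call an arc \emph{clean} if it has length at most $t$ and misses $P$. We call a point $x\in\Omega$ \emph{good} if $T^{j}x\notin G$ for fewer than $\ell/2$ of the times $0\leq j<\ell$. For any two good points there is a time $j<\ell$ at which both are in $G$. Using \eqref{eq:delta} and \eqref{eq:transport} at this time we obtain
\begin{equation}\label{eq:clean}
\abs{a(x,y)}\leq\eta\quad\text{if $[x,y]$ is clean and $x,y$ are good.}
\end{equation}

Suppose that the required arc does not exist. Then every arc of length $t/2$ contains a set of positive measure of points $x$ for which both $x$ and $T^{N}x$ are good. So we can choose a finite set $X$ of such points which cuts $\bT$ into arcs of length at most $t$, and such that $X$ and $Y:=T^{N}X$ are disjoint from $P$. The \emph{edges} of a finite set $Z\subset\bT$ are the positively oriented closed arcs between its consecutive points. We let $W(Z)$ be the sum of $a(x,y)$ over the edges $[x,y]$ of $Z$, and we estimate $W(Y)-W(X)$ in two ways.

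First we compare $X$ with $Z:=X\cup Y$, all of whose points are good. Consider an edge of $X$ which contains exactly $k$ points of $P$. Inside it, let $[z_{0},z_{1}],\dots,[z_{s-1},z_{s}]$ be a run of consecutive clean edges of $Z$. Every $[z_{0},z_{i}]$ is clean. By \eqref{eq:clean} the integer $a(z_{0},z_{i})+a(z_{i},z_{i+1})-a(z_{0},z_{i+1})$ has absolute value at most $3\eta$, and so it is zero. Hence the run contributes exactly $a(z_{0},z_{s})$ to $W(Z)$. If $k=0$ this shows that the edge of $X$ contributes equally to $W(X)$ and $W(Z)$. If $k\geq1$ then it consists of at most $k$ edges of $Z$ which are not clean and at most $k+1$ runs, so the two contributions differ by at most $\frac12+\frac{k}{2}+(k+1)\eta\leq2k$. Therefore $\abs{W(X)-W(Z)}\leq2p\ell$. The same argument applies to $Y$, and so
\begin{equation}\label{eq:first}
\abs{W(Y)-W(X)}\leq4p\ell.
\end{equation}

Secondly, for each edge $[x,y]$ of $X$ let
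\[
e(x,y):=a(T^{N}x,T^{N}y)-a(x,y)-\Delta_{N}(x,y).
\]
The map $T^{N}$ takes the edges of $X$ to those of $Y$, and the sum of $\Delta_{N}$ over the edges telescopes to $-NS$. Therefore
\begin{equation}\label{eq:second}
\sum e(x,y)=W(Y)-W(X)+NS.
\end{equation}
There are at most $2p\ell$ edges such that the edge or its image under $T^{N}$ is not clean. For these $\abs{e(x,y)}\leq2+\nu_{N}([x,y])$, by \eqref{eq:delta}. For all the others \eqref{eq:clean} gives
\[
\abs{e(x,y)}\leq3\eta+\nu_{N}([x,y]).
\]
At most $pN$ of these meet $D_{N}$. For the rest $e(x,y)$ is an integer, by \eqref{eq:transport}, and since $3\eta<\frac12$ the last estimate improves to $\abs{e(x,y)}\leq2\nu_{N}([x,y])$. Altogether
\[
\sum\abs{e(x,y)}\leq4p\ell+3\eta pN+2\nu_{N}(\bT)\leq4p\ell+4\eta pN.
\]
With \eqref{eq:first} and \eqref{eq:second} this gives $\abs{S}\leq8p/R+4\eta p$, contrary to the choice of $R$ and $\eta$.
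\end{proof}

\begin{lemma}\label{lem:nocob}
Suppose that $\sum_{N}r(N)=\infty$. Let $f$ be the sum of a piecewise $\cC^{\omega}$ function and an absolutely continuous function on $\bT$, with $S(f)\neq0$. Then $f$ is not a coboundary modulo one.
\end{lemma}
\begin{proof}
Suppose that \eqref{eq:cob} holds and let $c$ be given by Lemma~\ref{lem:arc}. By Lusin's theorem there is a compact $G$ such that $U|_{G}$ is continuous and $\mu(\bT\setminus G)<c/24$. Let
\[
V:=\Bigl\{x:\sup_{m\geq1}\tfrac1m\,\#\{0\leq j<m:T^{j}x\notin G\}>c/3\Bigr\}.
\]
The maximal ergodic theorem gives $\mu(V)\leq3\mu(\bT\setminus G)/c<1/8$.

For each large $k$ apply Lemma~\ref{lem:arc} with $M=2^{k}$, and let $I_{k}$ be a subarc of length $r(2^{k})/2$ of the resulting arc. Define $E_{k}$ as in Lemma~\ref{lem:cover}. Almost every point of $E_{k}$ is outside $G$ for at least $c2^{k}$ of the times $0\leq j<2^{k+1}$. So $E_{k}\subset V$ up to a null set for all large $k$, and Lemma~\ref{lem:cover} gives $\mu(V)\geq1/8$. This is a contradiction.
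\end{proof}

We now turn to the counterexample. Until the end of Lemma~\ref{lem:example} we assume that
\begin{equation}\label{eq:conv}
\sum_{N}r(N)<\infty.
\end{equation}
We will take a narrow tooth with a jump of size one and shrink its width to zero in successive steps. Each change is a continuous function, and we make it regular by averaging it along an orbit segment. Spreading a function along a tower is the classical way to improve a cocycle within its cohomology class \cite{Ko}, and sums of coboundaries are used to construct cocycles over rotations in, e.g., \cite{ILR,Vo}. To reach the exact threshold we must choose the scales carefully, and we must keep the supports of the different steps almost disjoint.

First note that $\eps(s)\to0$. Indeed $Nr(N)\to0$, because $r$ is monotone and summable. For $N=q_{n+1}-1$ we have $N\delta_{n}\geq1/4$, and so $\eps(N)=Nr(N)$ for these $N$ when $n$ is large. Since $\eps$ is monotone the claim follows.

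Let $K:=100$. We consider only integers $N$ so large that the index $n$ defined by $q_{n}\leq N<q_{n+1}$ satisfies $n\geq2$ and $\eps(q_{n})\leq1/K$. Such an $N$ is \emph{admissible} if it is a power of $K$ and
\begin{equation}\label{eq:adm}
N\geq\eps(q_{n})\,q_{n+1}.
\end{equation}
A power $N$ of $K$ is admissible whenever $(N,KN]$ contains one of the denominators, since then $q_{n+1}\leq KN$. In particular there are infinitely many admissible numbers. Let $N_{0}<N_{1}<\cdots$ be all of them from some point on. Define $n(k)$ by $q_{n(k)}\leq N_{k}<q_{n(k)+1}$, and let $w_{k}:=\psi(N_{k})$ and $\eps_{k}:=\eps(N_{k})=N_{k}w_{k}$. By \eqref{eq:adm} and the monotonicity of $\eps$,
\begin{equation}\label{eq:width}
w_{k}\leq1/q_{n(k)+1}.
\end{equation}
Hence $\eps_{k}\leq2N_{k}r(N_{k})$, which is summable by \eqref{eq:conv} and condensation. We choose $N_{0}$ so large that
\begin{equation}\label{eq:small}
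\sum_{k\geq0}\eps_{k}\leq10^{-4}.
\end{equation}
For $k\geq1$ let $B_{k}:=\bigcup_{0\leq j<N_{k}}T^{j}[0,w_{k-1}]$. As in the convergence part of \cite{FK}, we estimate this set by using the overlap of arcs whose times differ by a denominator.

\begin{lemma}\label{lem:tower}
Let $k\geq1$ and $n=n(k)$. Then $q_{n}\leq KN_{k-1}$, and $B_{k}$ is contained in a union of at most $KN_{k-1}$ arcs whose lengths sum to at most $2K\eps_{k-1}$.
\end{lemma}
\begin{proof}
If $N_{k-1}<q_{n}$ then the largest power of $K$ which is less than $q_{n}$ is admissible and lies in $[N_{k-1},N_{k})$. So it equals $N_{k-1}$. This proves the first assertion.

The second is evident if $N_{k}=KN_{k-1}$. Otherwise $N_{k}/K$ is greater than $N_{k-1}$ and is not admissible. Then $(N_{k}/K,N_{k}]$ contains no denominator, and so
\[
q_{n}\leq N_{k}/K<\eps(q_{n})\,q_{n+1}.
\]
Since $N_{k-1}$ is admissible, this forces $N_{k-1}<q_{n}$, and hence $\eps(q_{n})\leq\eps_{k-1}$. Now group the times $0\le j<N_{k}$ according to their residue modulo $q_{n}$. The arcs of one group lie in a single arc of length $w_{k-1}+N_{k}\delta_{n}/q_{n}$. We obtain $q_{n}\leq KN_{k-1}$ arcs, with total length at most
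\[
q_{n}w_{k-1}+N_{k}/q_{n+1}\leq K\eps_{k-1}+K\eps(q_{n})\leq2K\eps_{k-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:select}
There are sets $J_{k}\subset\{0,\dots,N_{k}-1\}$, $k\geq1$, with $\#J_{k}\geq N_{k}/2$, such that no point belongs to more than three of the sets $A_{k}:=\bigcup_{j\in J_{k}}T^{j}[0,w_{k-1}]$.
\end{lemma}
\begin{proof}
Fix $k$ and let $n=n(k)$. For $1\leq l<k$ let $\theta_{l}$ be the proportion of the times $0\leq j<N_{k}$ for which $T^{j}[0,w_{k-1}]$ meets $B_{l}$. Extend to the left by $w_{k-1}\leq w_{l-1}$ each of the arcs which cover $B_{l}$ in Lemma~\ref{lem:tower}. We obtain at most $KN_{l-1}$ arcs, of total length at most $3K\eps_{l-1}$, whose union contains $j\alpha$ for every such time $j$.

If $N_{l-1}\leq q_{n}/K^{2}$, the second bound of Lemma~\ref{lem:count} gives
\[
\theta_{l}\leq12K\eps_{l-1}+2KN_{l-1}/q_{n}.
\]
By \eqref{eq:small} the sum of $\theta_{l}$ over these $l$ is at most $12K\cdot10^{-4}+4/K$.

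If $N_{l-1}\geq q_{n}$ then $n(l-1)=n$, and so $q_{n+1}\eps_{l-1}\leq N_{l-1}$ by \eqref{eq:width}. The first bound of Lemma~\ref{lem:count} gives $\theta_{l}\leq7KN_{l-1}/N_{k}$. Since $N_{l-1}\leq N_{k}/K^{2}$, the sum over these $l$ is at most $14/K$.

The two sums add up to less than $1/2$. We define $J_{k}$ by discarding all the times counted in them. There remain at most two indices $l<k$, namely those with $q_{n}/K^{2}<N_{l-1}<q_{n}$. So $A_{k}$ meets $A_{l}\subset B_{l}$ for at most two values of $l<k$. If a point belonged to four of the sets then the one with the largest index would contradict this.
\end{proof}

For $0<w<1$ define the tooth $g_{w}:\bT\to\bR$ by $g_{w}(x):=\max\{1-x/w,0\}$ for $x\in[0,1)$. For $k\geq1$ let
\[
d_{k}:=g_{w_{k}}-g_{w_{k-1}}\quad\text{and}\quad h_{k}:=\frac{1}{\#J_{k}}\sum_{j\in J_{k}}d_{k}\circ T^{-j}.
\]
The jumps cancel, so $d_{k}$ is continuous and piecewise affine on $\bT$. It vanishes outside $[0,w_{k-1}]$ and satisfies
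\begin{equation}\label{eq:dk}
\abs{d_{k}}\leq1,\qquad\abs{d_{k}'}\leq w_{k}^{-1}\indicator_{[0,w_{k}]}+w_{k-1}^{-1}\indicator_{[0,w_{k-1}]}.
\end{equation}
The function $h_{k}$ vanishes outside $A_{k}$.

\begin{lemma}\label{lem:modulus}
For all $k\geq1$, $x\in\bT$ and $0<t\leq\frac12$ we have $\abs{h_{k}(x+t)-h_{k}(x)}\leq12K\omega(t)$.
\end{lemma}
\begin{proof}
Let $n=n(k)$, so that $w_{k}\leq\psi(q_{n})$. We consider three ranges of $t$.

Suppose that $t\leq w_{k}$. By \eqref{eq:dk}, the first bound of Lemma~\ref{lem:count} and \eqref{eq:width},
\[
\abs{h_{k}'}\leq\frac{2}{N_{k}}\left(\frac{1}{w_{k}}+\frac{1}{w_{k-1}}+4q_{n+1}\right)\leq\frac{12}{\eps_{k}}.
\]
By \eqref{eq:concave} the increment is at most $12\omega(t)$.

Suppose that $w_{k}\leq t\leq\psi(q_{n})$. Then $1/N_{k}=\omega(w_{k})\leq\omega(t)$. Using Lemma~\ref{lem:count}, the bound $\int\abs{d_{k}'}\,d\mu\leq2$, and then \eqref{eq:adm} and \eqref{eq:concave}, we have
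\[
\begin{split}
\abs{h_{k}(x+t)-h_{k}(x)}&\leq\frac{2}{N_{k}}\int_{\bT}\abs{d_{k}'(y)}\,\#\{0\leq j<N_{k}:T^{j}y\in[x,x+t]\}\,dy\\
&\leq\frac{4}{N_{k}}(1+2q_{n+1}t)\leq4\omega(t)+\frac{8t}{\eps(q_{n})}\leq12\omega(t).
\end{split}
\]

Finally suppose that $t\geq\psi(q_{n})$, so that $1/q_{n}\leq\omega(t)$. Divide the times $0\leq j<N_{k}$ into $N_{k}/N_{k-1}$ blocks of length $N_{k-1}$. By Lemma~\ref{lem:count} and \eqref{eq:width}, both applied at level $k-1$, an orbit visits $[0,w_{k-1}]$ at most three times in each block. Together with Lemma~\ref{lem:tower} this gives $\sup\abs{h_{k}}\leq6/N_{k-1}\leq6K/q_{n}\leq6K\omega(t)$.
\end{proof}

\begin{lemma}\label{lem:example}
The function $f:=g_{w_{0}}+\sum_{k\geq1}h_{k}$ is piecewise $\cC^{\omega}$ and its only discontinuity is a jump of size $1$ at $0$. There is a measurable $v:\bT\to\bR$ such that $f=v-v\circ T$ almost everywhere.
\end{lemma}
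\begin{proof}
By Lemma~\ref{lem:select} the series $h:=\sum_{k}h_{k}$ has at most three non-zero terms at each point. So at most six terms contribute to $h(x)-h(y)$, and Lemma~\ref{lem:modulus} gives $\abs{h(x)-h(y)}\leq72K\omega(\norm{x-y})$. Since $g_{w_{0}}$ is Lipschitz on $[0,1)$, the first assertion follows.

Now let
\[
v_{k}:=\frac{1}{\#J_{k}}\sum_{j\in J_{k}}\sum_{i=1}^{j}d_{k}\circ T^{-i}.
\]
Then $v_{k}-v_{k}\circ T=h_{k}-d_{k}$, and $v_{k}$ vanishes outside $B_{k}$. By Lemma~\ref{lem:tower} and \eqref{eq:small} we have $\sum_{k}\mu(B_{k})<\infty$. By the Borel--Cantelli lemma, $v:=\sum_{k}v_{k}$ is a finite sum at almost every point. For every $m$,
\[
g_{w_{0}}+\sum_{k=1}^{m}h_{k}=g_{w_{m}}+\sum_{k=1}^{m}(v_{k}-v_{k}\circ T).
\]
Since $g_{w_{m}}(x)\to0$ for every $x\neq0$, letting $m\to\infty$ gives $f=v-v\circ T$ almost everywhere.
\end{proof}

It remains to translate Lemma~\ref{lem:nocob} and Lemma~\ref{lem:example} into dynamical statements. We use three classical facts. For continuous $\varphi$, the map $T_{\varphi}$ is uniquely ergodic if and only if there is no integer $k\neq0$ for which $k\varphi$ is a coboundary modulo one \cite[Lemma 2.1]{Fu}. The special flow under $f$ is weakly mixing if and only if there is no real $s\neq0$ for which $sf$ is a coboundary modulo one. Two roofs whose difference is $v-v\circ T$, with $v$ real and measurable, give isomorphic special flows. (For the last two see, e.g., \cite{CFS,Ka}.)

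Suppose that (a) holds. In the setting of (b) the map $k\varphi$ is represented by a function whose sum of jumps is $-k\deg\varphi\neq0$. In the setting of (c) we have $S(sf)=sS(f)\neq0$. Lemma~\ref{lem:nocob} therefore gives (b) and (c), with or without an absolutely continuous summand.

Suppose that (a) fails, and take $f$ and $v$ from Lemma~\ref{lem:example}. The jump of $f$ equals $1$, so $\varphi:=-f \bmod 1$ is a map of class $\cC^{\omega}$ and degree one. The measure-preserving map $(x,y)\mapsto(x,y-v(x))$ conjugates $T_{\varphi}$ to $T\times\mathrm{Id}$. So Lebesgue measure is not ergodic and (b) fails. Finally let $C>\sup\abs{f}$. The roof $f+C$ is piecewise $\cC^{\omega}$ with exactly one jump, and its special flow is isomorphic to the one under the constant roof $C$. That is a linear flow on $\bT^{2}$, so (c) fails as well. This completes the proof of the Main Theorem.

\end{document}
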